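\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Reflections, similarity and dynamics for 1D Schr\"odinger operators
with non-mixed interface conditions: an elementary proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Mantile states that small non-selfadjoint interface conditions,
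placed at the ends of the support of a positive potential, change the
one-dimensional Schr\"odinger propagator by a small amount in operator norm,
uniformly in time. We give a short proof which uses neither scattering theory
nor resolvent estimates. The modified and the selfadjoint operators are
intertwined by a linear combination of two characteristic functions and a
reflection, and the reflection is bounded by the energy identity for the wave
equation. The constants obtained are independent of the potential and of the
interval.
\end{abstract}

\begin{description}
\item[AMS Subject Classification:] 81Q12, 34L40, 47D06
\end{description}

\section{Introduction.}

The modified Laplacian $\Delta_{\vartheta}$ of Faraj, Mantile and Nier
\cite{FMN} acts as the second derivative away from two points $a<b$. On leaving
the interval $(a,b)$, a function in its domain is multiplied by
$e^{\vartheta/2}$ and its derivative by $e^{3\vartheta/2}$. These conditions
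are designed to make the evolution contractive after an exterior complex
dilation, which leads to an adiabatic theorem for shape resonances. Since they
are artificial, and since resonant states live for a long time, one needs an
estimate of the form
\begin{equation}
\sup_{t\in\R}\big\Vert e^{-it(-\Delta_{\vartheta}+\V)}-e^{-it(-\Delta+\V)}
\big\Vert=\mathcal{O}(|\vartheta|)\,. \label{aim}
\end{equation}

For $\V=0$, this was obtained in \cite{FMN}. For a positive potential supported
on $[a,b]$, and for a two-parameter family of conditions, it is the main
theorem of Mantile's paper \cite{Man1}. There, following Kato \cite{Kato}, the
two operators are conjugated by a stationary wave operator. Its construction
requires a Krein formula with a $4\times4$ matrix, low and high energy bounds
for the Jost solutions, the exclusion of a zero-energy resonance, the inversion
of the matrix up to the continuous spectrum, and expansions in generalized
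eigenfunctions. The same scheme is carried over to a semiclassical setting in
\cite{Man2}. We do not know of another proof.

We keep the idea of conjugation, but use a different intertwining operator.
Instead of being normalized at infinity, it leaves functions unchanged on
$(a,b)$. The two interfaces then decouple and there is no linear system to
solve: on each exterior half-line, it is enough to combine a function with its
mirror image. The only estimate needed is the $L^{2}$-bound for this image,
which follows from one integration by parts.

In the absence of a potential, the use of reflections is well known. Similarity
to a selfadjoint operator for a single point interaction is studied in
\cite{AlKu}. Explicit similarities for Laplacians on star graphs are given in
\cite[Section 6]{HKS}; Hussein \cite{Hus} calls this a generalized reflection
principle and observes that, in general, it does not extend to graphs with
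internal edges. See also \cite{BoKo} for the method of images with transmission
conditions. Relating two Sturm--Liouville operators through a wave equation is
the classical idea behind transmutation operators \cite{Mar}, and the energy
balance between incoming and outgoing waves is familiar from the Lax--Phillips
theory \cite{LaPh}. Our contribution is to combine these ideas into a
reflection adapted to the potential.

\subsection{The model and the uniform-in-time estimate.}

Let $I=(a,b)$ and $J=\R\setminus[a,b]$. We assume
\begin{equation}
\V\in L^{1}(\R,\R)\,,\qquad \V\geq0\,,\qquad \V=0\ \text{ on }J\,. \label{V}
\end{equation}
For $\theta=(\theta_{1},\theta_{2})\in\C^{2}$, put $\alpha=e^{\theta_{1}/2}$
and $\beta=e^{\theta_{2}/2}$. The interface conditions are
\begin{equation}
\left\{
\begin{array}{ll}
u(b^{+})=\alpha\,u(b^{-})\,,\quad & u'(b^{+})=\beta\,u'(b^{-})\,,\smallskip\\
u(a^{-})=\alpha\,u(a^{+})\,,\quad & u'(a^{-})=\beta\,u'(a^{+})\,.
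\end{array}
\right. \label{BC}
\end{equation}
With $X=W^{2,1}(I)\oplus H^{2}(J)$, and with derivatives taken on
$\R\setminus\{a,b\}$, the operator $Q_{\theta}=Q_{\theta_{1},\theta_{2}}(\V)$
is defined by
\begin{equation}
Q_{\theta}u=-u''+\V u\,,\qquad
D(Q_{\theta})=\left\{u\in X\ \middle|\ -u''+\V u\in L^{2}(\R)
\text{ and (\ref{BC}) holds}\right\}. \label{Q}
\end{equation}
If $\V\in L^{2}$, this domain consists of the functions in
$H^{2}(\R\setminus\{a,b\})$ satisfying (\ref{BC}), as written in \cite{Man1}.
If $\V$ is only integrable, $\V u$ need not be in $L^{2}$ for $u\in H^{2}$, and
(\ref{Q}) is the usual way to read that definition.

\begin{theorem}
\label{Theorem1}Assume (\ref{V}) and let
$\varepsilon(\theta)=\left(|\alpha-1|^{2}+|\beta-1|^{2}\right)^{1/2}$. If
$\varepsilon(\theta)<1$, then $-iQ_{\theta}$ generates a strongly continuous
group on $L^{2}(\R)$. For each $t$, the map $\theta\mapsto e^{-itQ_{\theta}}$
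is holomorphic in operator norm on $\{\varepsilon(\theta)<1\}$, and
\begin{equation}
\sup_{t\in\R}\left\Vert e^{-itQ_{\theta}}-e^{-itQ_{0}}\right\Vert
\leq\frac{2\,\varepsilon(\theta)}{1-\varepsilon(\theta)}\,. \label{main}
\end{equation}
This applies whenever $|\theta_{1}|,|\theta_{2}|<1/2$, and the right-hand side
is then at most $2\left(|\theta_{1}|+|\theta_{2}|\right)$.
\end{theorem}

This contains the main theorem of \cite{Man1}, where $\V>0$ almost everywhere
on $I$ and the constants may depend on $\V$, $a$ and $b$. The reflection is
constructed in Section \ref{Sec_reflection} and the theorem is deduced in
Section \ref{Sec_similarity}. Section \ref{Sec_further} records two
by-products.

\subsection{Notation and standard facts.}

We write $\Vert\cdot\Vert$ for the norm of $L^{2}(\R)$ and for the operator
norm, and $1_{\Omega}$ for the multiplication by the characteristic function of
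$\Omega$. The components of $J$ are $J_{a}=(-\infty,a)$ and
$J_{b}=(b,+\infty)$, and $c$ stands for either of the points $a,b$.

Besides the spectral theorem, we use two textbook facts. First, $Q_{0}$ is the
ordinary Schr\"odinger operator with potential $\V$: it is selfadjoint and
nonnegative, and $D(Q_{0})\subset C^{1}(\R)$ (e.g. \cite[Chapter 9]{Tes}).
Second,
\begin{equation}
\Vert u\Vert_{L^{\infty}}+\Vert u'\Vert_{L^{\infty}}\leq C\Vert u\Vert_{X}
\leq C'\left(\Vert u\Vert+\Vert Q_{\theta}u\Vert\right),
\qquad u\in D(Q_{\theta})\,. \label{graph}
\end{equation}
Here the left inequality is the Sobolev embedding. The right one follows from
$u''=\V u-Q_{\theta}u$, the term $\V u$ being absorbed by means of
$\Vert u\Vert_{L^{\infty}(I)}\leq\eta\Vert u''\Vert_{L^{1}(I)}
+C_{\eta}\Vert u\Vert_{L^{2}(I)}$ with $\eta$ small. By (\ref{graph}), each
$Q_{\theta}$ is closed.

\section{\label{Sec_reflection}The reflection operator and the energy identity.}

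Let $\D=\bigcup_{M\geq1}\operatorname{Ran}1_{[0,M]}(Q_{0})$ be the space of
states of bounded energy. It is a core for $Q_{0}$, and $Q_{0}\D\subset\D$. For
$u\in\D$, put $u_{n}=(-Q_{0})^{n}u$. The graph norm of $u_{n}$ is
$\mathcal{O}(M^{n})$ for some $M$, and by (\ref{graph}) so are
$\Vert u_{n}\Vert_{L^{\infty}}$ and $\Vert u_{n}'\Vert_{L^{\infty}}$. Hence
\begin{equation}
f_{c}(s)=\sum_{n\geq0}\left(u_{n}(c)\,\frac{s^{2n}}{(2n)!}
+u_{n}'(c)\,\frac{s^{2n+1}}{(2n+1)!}\right),\qquad c\in\{a,b\}\,, \label{f}
\end{equation}
are entire functions. On $J$ the potential vanishes, so that $u^{(2n)}=u_{n}$
and $u^{(2n+1)}=u_{n}'$ there. With the above bounds, Taylor's formula gives
\begin{equation}
u(c+s)=f_{c}(s)\qquad\text{for }c+s\in J_{c}\,. \label{Taylor}
\end{equation}
We define $Ru$ by reflecting these analytic continuations:
\begin{equation}
(Ru)(c+s)=f_{c}(-s)\quad\text{for }c+s\in J_{c}\,,\qquad
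Ru=0\quad\text{on }I\,. \label{R}
\end{equation}
When $\V=0$, this is simply $(Ru)(x)=u(2c-x)$ on $J_{c}$. In general, replacing
$u$ with $Q_{0}u$ in (\ref{f}) replaces $f_{c}$ with $-f_{c}''$. Therefore
\begin{equation}
-(Ru)''=RQ_{0}u\ \text{ on }J\,,\qquad(Ru)(c)=u(c)\,,\qquad
(Ru)'(c)=-u'(c)\,, \label{R_prop}
\end{equation}
where the boundary values of $Ru$ are taken from $J_{c}$.

\begin{lemma}
\label{Lemma_R}For all $u\in\D$,
\begin{equation}
\Vert Ru\Vert^{2}\leq\Vert1_{J}u\Vert^{2}+2\Vert1_{I}u\Vert^{2}\,.
\label{R_bound}
\end{equation}
Thus $R$ extends to a bounded operator on $L^{2}(\R)$, which satisfies
$R=1_{J}R$ and (\ref{R_bound}).
\end{lemma}

\begin{proof}
The series
\[
w(s,x)=\sum_{n\geq0}u_{n}(x)\,\frac{s^{2n+1}}{(2n+1)!}
\]
defines a smooth function of $s\in\R$ with values in $D(Q_{0})$, endowed with
the graph norm, and hence with values in $X$. It solves the wave equation
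\[
w_{ss}=w_{xx}-\V w\,,\qquad w(0,\cdot)=0\,,\quad w_{s}(0,\cdot)=u\,,
\]
and a comparison with (\ref{f}) shows that
$w_{s}(s,c)\pm w_{x}(s,c)=f_{c}(\pm s)$. Consider the energy contained in $I$,
\[
E(s)=\int_{a}^{b}\left(|w_{s}|^{2}+|w_{x}|^{2}+\V|w|^{2}\right)dx\geq0\,,
\qquad E(0)=\Vert1_{I}u\Vert^{2}\,.
\]
Differentiating and integrating by parts, we get
\[
2E'(s)=4\re\big[\,\overline{w_{s}}\,w_{x}\big]_{x=a}^{x=b}
=|f_{b}(s)|^{2}-|f_{b}(-s)|^{2}-|f_{a}(s)|^{2}+|f_{a}(-s)|^{2}\,.
\]
For $s>0$, by (\ref{Taylor}) and (\ref{R}), this reads
\[
|Ru(b+s)|^{2}+|Ru(a-s)|^{2}=|u(b+s)|^{2}+|u(a-s)|^{2}-2E'(s)\,.
\]
Integrate over $0<s<T$, drop the term $-2E(T)\leq0$, and let $T\to+\infty$.
\end{proof}

\section{\label{Sec_similarity}Similarity and comparison of the propagators.}

Let
\begin{equation}
\W_{\theta}=1_{I}+p\,1_{J}+q\,R\,,\qquad
p=\frac{\alpha+\beta}{2}\,,\quad q=\frac{\alpha-\beta}{2}\,. \label{W}
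\end{equation}
Since $R$ does not depend on $\theta$, this is an entire family of bounded
operators. From $\alpha=p+q$ and $\beta=p-q$ we have
\begin{equation}
\varepsilon(\theta)^{2}=2|p-1|^{2}+2|q|^{2}\,,\qquad
\re(\bar{\alpha}\beta)=|p|^{2}-|q|^{2}\,. \label{pq}
\end{equation}

\begin{proposition}
\label{Prop_W}Assume (\ref{V}). For every $\theta\in\C^{2}$, the operator
$\W_{\theta}$ maps $D(Q_{0})$ into $D(Q_{\theta})$, and
$Q_{\theta}\W_{\theta}=\W_{\theta}Q_{0}$ on $D(Q_{0})$. If moreover
$\W_{\theta}$ is invertible and $\re(\bar{\alpha}\beta)>0$, then
\begin{equation}
Q_{\theta}=\W_{\theta}Q_{0}\W_{\theta}^{-1}\,, \label{similar}
\end{equation}
with equality of the domains.
\end{proposition}

\begin{proof}
Let $u\in\D$. By (\ref{R_prop}) and Lemma \ref{Lemma_R}, both $Ru$ and $(Ru)''$
are in $L^{2}(J)$, so that $\W_{\theta}u\in X$. On $I$ we have
$\W_{\theta}u=u$. By (\ref{R_prop}), the exterior boundary values of
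$\W_{\theta}u$ and of its derivative are
\[
(p+q)\,u(c)=\alpha\,u(c)\qquad\text{and}\qquad(p-q)\,u'(c)=\beta\,u'(c)\,.
\]
Hence $\W_{\theta}u\in D(Q_{\theta})$, and the first relation in
(\ref{R_prop}) gives $Q_{\theta}\W_{\theta}u=\W_{\theta}Q_{0}u$. This extends
to all $u\in D(Q_{0})$, because $\D$ is a core and $Q_{\theta}$ is closed.

Under the additional assumptions, $Q_{\theta}+1$ is therefore an extension of
the surjective operator $\W_{\theta}(Q_{0}+1)\W_{\theta}^{-1}$. The two
coincide as soon as $Q_{\theta}+1$ is injective. Let $(Q_{\theta}+1)v=0$.
Multiply this equation by $\bar{v}$ on $J$ and by $\bar{\alpha}\beta\,\bar{v}$
on $I$, and integrate by parts. The boundary terms cancel by (\ref{BC}),
leaving
\[
\int_{J}\left(|v'|^{2}+|v|^{2}\right)dx
+\bar{\alpha}\beta\int_{I}\left(|v'|^{2}+(\V+1)|v|^{2}\right)dx=0\,.
\]
Taking the real part gives $v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem1}.}

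Write $\varepsilon=\varepsilon(\theta)<1$. By Lemma \ref{Lemma_R},
$\Vert1_{J}u\Vert^{2}+\Vert Ru\Vert^{2}\leq2\Vert u\Vert^{2}$. The
Cauchy--Schwarz inequality and (\ref{pq}) then yield
\[
\Vert(\W_{\theta}-1)u\Vert\leq|p-1|\,\Vert1_{J}u\Vert+|q|\,\Vert Ru\Vert
\leq\varepsilon\Vert u\Vert\,.
\]
Thus $\W_{\theta}^{-1}$ exists, is holomorphic in $\theta$, and has norm at
most $(1-\varepsilon)^{-1}$. Also $|p-1|+|q|\leq\varepsilon<1$, whence
$|q|<|p|$, that is, $\re(\bar{\alpha}\beta)>0$. By (\ref{similar}),
$-iQ_{\theta}$ is the generator of the strongly continuous group
\begin{equation}
e^{-itQ_{\theta}}=\W_{\theta}\,e^{-itQ_{0}}\,\W_{\theta}^{-1}\,, \label{group}
\end{equation}
which is holomorphic in $\theta$. Since $e^{-itQ_{0}}$ is unitary, the estimate
(\ref{main}) follows from
\[
e^{-itQ_{\theta}}-e^{-itQ_{0}}
=\left((\W_{\theta}-1)\,e^{-itQ_{0}}-e^{-itQ_{0}}(\W_{\theta}-1)\right)
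\W_{\theta}^{-1}\,.
\]
Finally, if $|\theta_{j}|<1/2$ for $j=1,2$, then
$|e^{\theta_{j}/2}-1|\leq2(e^{1/4}-1)|\theta_{j}|\leq0.57\,|\theta_{j}|$. Hence
$\varepsilon<0.41$ and
$2\varepsilon/(1-\varepsilon)\leq2\left(|\theta_{1}|+|\theta_{2}|\right)$.
\ \rule{0.5em}{0.5em}

\section{\label{Sec_further}Further consequences: large parameters and the
semiclassical regime.}

The similarity itself does not require $\theta$ to be small.

\begin{corollary}
Assume (\ref{V}). On the set $|\im(\theta_{1}-\theta_{2})|<\pi$, the operator
$Q_{\theta}$ is similar to $Q_{0}$, and $-iQ_{\theta}$ generates a bounded
group depending holomorphically on $\theta$.
\end{corollary}

\begin{proof}
On this set $\re(\bar{\alpha}\beta)>0$, that is, $|q|<|p|$. By Lemma
\ref{Lemma_R}, $R$ has norm at most $\sqrt{2}$ and takes values in $L^{2}(J)$,
where it acts as a contraction. So $\Vert R^{n}\Vert\leq\sqrt{2}$ for all $n$,
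and $\W_{\theta}=(1_{I}+p\,1_{J})\big(1+\frac{q}{p}R\big)$ is invertible by a
Neumann series. Proposition \ref{Prop_W} gives (\ref{similar}) and
(\ref{group}).
\end{proof}

\medskip

The last section of \cite{Man1} asks for a comparison of the dynamics for
$Q_{\theta}^{h}=-h^{2}\partial_{x}^{2}+\V^{h}$, with the conditions (\ref{BC}),
when $\theta$ is only polynomially small in $h$. For quantum wells in a
semiclassical island, this is achieved in \cite{Man2} on a spectral subspace
and under assumptions on the resonances. Further results with $h$-dependent
interface parameters, including time-dependent potentials, are in \cite{Man3}.
For a time-independent nonnegative potential, no relation between $\theta$ and
$h$ is needed.

\begin{corollary}
For every $h>0$, every $\V^{h}$ satisfying (\ref{V}), and
$|\theta_{1}|,|\theta_{2}|<1/2$,
\[
\sup_{t\in\R}\big\Vert e^{-itQ_{\theta}^{h}}-e^{-itQ_{0}^{h}}\big\Vert
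\leq2\left(|\theta_{1}|+|\theta_{2}|\right).
\]
\end{corollary}

\begin{proof}
We have $Q_{\theta}^{h}=h^{2}\,Q_{\theta_{1},\theta_{2}}(h^{-2}\V^{h})$. Apply
Theorem \ref{Theorem1} to the potential $h^{-2}\V^{h}$ at time $h^{2}t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlKu} S. Albeverio, S. Kuzhel. One-dimensional Schr\"odinger operators
with $\mathcal{P}$-symmetric zero-range potentials. \emph{J. Phys. A}
\textbf{38} (2005), 4975--4988.

\bibitem{BoKo} A. Bobrowski, T. Komorowski. Diffusion approximation for a
simple kinetic model with asymmetric interface. arXiv:2202.10317.

\bibitem{FMN} A. Faraj, A. Mantile, F. Nier. Adiabatic evolution of 1D shape
resonances: an artificial interface conditions approach. \emph{Math. Models
Methods Appl. Sci.} \textbf{21} (2011), 541--618. arXiv:1001.3665.

\bibitem{Hus} A. Hussein. Hidden symmetries in non-self-adjoint graphs.
arXiv:2005.05470.

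\bibitem{HKS} A. Hussein, D. Krej\v{c}i\v{r}\'{\i}k, P. Siegl. Non-self-adjoint
graphs. \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 2921--2957.
arXiv:1308.4264.

\bibitem{Kato} T. Kato. Wave operators and similarity for some non-selfadjoint
operators. \emph{Math. Ann.} \textbf{162} (1966), 258--279.

\bibitem{LaPh} P. D. Lax, R. S. Phillips. \emph{Scattering Theory}. Academic
Press, New York, 1967.

\bibitem{Man1} A. Mantile. Wave operators, similarity and dynamics for a class
of Schr\"odinger operators with generic non-mixed interface conditions in 1D.
arXiv:1210.6475.

\bibitem{Man2} A. Mantile. A quantum evolution problem in the regime of quantum
wells in a semiclassical island with artificial interface conditions.
arXiv:1310.7978.

\bibitem{Man3} A. Mantile. Non-autonomous quantum systems with scale-dependent
interface conditions. arXiv:1508.07737.

\bibitem{Mar} V. A. Marchenko. \emph{Sturm--Liouville Operators and
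Applications}. Birkh\"auser, Basel, 1986.

\bibitem{Tes} G. Teschl. \emph{Mathematical Methods in Quantum Mechanics, with
Applications to Schr\"odinger Operators}. Amer. Math. Soc., Providence, 2009.

\end{thebibliography}

\end{document}
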